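\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dto}{\xrightarrow{\;d\;}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the eigenvalue process limit on $k$-tuples]{A Short Proof of the Eigenvalue Point Process Limit for Random Permutations Acting on $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an Ewens permutation of $\{1,\dots,n\}$ act on $k$-tuples of distinct elements. Tsou proved that the eigenvalues of this action, magnified by $n^k$ about an irrational angle of finite irrationality measure, converge to an explicit point process. We give a short, self-contained proof. The sieve, large deviation and discrepancy estimates of the original argument are replaced by one pigeonhole lemma. The proof also covers some Liouville angles.
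\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The spectrum of a permutation matrix is determined by the cycle lengths, so its study mixes probability with arithmetic. For uniform permutations, Diaconis and Shahshahani \cite{DS} observed that the eigenvalues equidistribute on the circle, and Wieand \cite{Wieand} found Gaussian fluctuations for the number lying in an arc. At the scale of the mean spacing, Najnudel and Nikeghbali \cite{NN} obtained limiting point processes for permutation matrices with random weights. Bahier \cite{Bahier} found the limit of the rescaled characteristic polynomial of a random permutation matrix near an angle of finite irrationality measure.

Tsou \cite{Tsou1,Tsou} took up the corresponding questions for the action of the symmetric group $\mathfrak S_n$ on $k$-tuples, where the eigenvalues depend on least common multiples of cycle lengths. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Tsou}.

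We first fix the setting. Let $k\ge1$ and $\theta>0$, and write $[n]=\{1,\dots,n\}$. Choose $\sigma\in\mathfrak S_n$ from the Ewens measure, which gives a permutation with $K$ cycles the probability $\theta^K/(\theta(\theta+1)\cdots(\theta+n-1))$. Let $\rho_{n,k}(\sigma)$ be the permutation matrix of the coordinatewise action of $\sigma$ on ordered $k$-tuples of distinct elements of $[n]$. An orbit $O$ of this action contributes the eigenvalues $e^{2\pi iq/|O|}$, $0\le q<|O|$. The eigenangles, extended periodically and magnified about $\alpha\in\mathbb R$, therefore form the point process
\begin{equation}\label{process}
\mathfrak E_{n,k}^\alpha:=\sum_{O}\sum_{q\in\mathbb Z}\delta_{n^k(q/|O|-\alpha)}.
\end{equation}
We use the standard criterion that point processes $\xi_n$ on $\mathbb R$ converge weakly to a point process $\xi$ if and only if $\int f\,d\xi_n\dto\int f\,d\xi$ for every continuous $f$ of compact support \cite[Section 11.1]{DVJ}.

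The limit is built from three independent sources of randomness. For a sequence $x$ and a finite set $I\subset\mathbb N=\{1,2,\dots\}$, put $x^I=\prod_{i\in I}x_i$, with $x^\varnothing=1$.

\begin{definition}
Let $W_1,W_2,\dots$ be independent with density $\theta(1-x)^{\theta-1}$ on $(0,1)$, and let $V_i=W_i\prod_{j<i}(1-W_j)$. The law of $(V_i)$ is $GEM(\theta)$, and the law of its decreasing rearrangement $(L_i)$ is the Poisson--Dirichlet distribution $PD(\theta)$.
\end{definition}

\begin{definition}
For primes $p$ and $i\in\mathbb N$, let $X_{pi}$ be independent with $\PP\{X_{pi}\ge a\}=p^{-a}$ for $a=0,1,2,\dots$. For each $k$-element set $I\subset\mathbb N$, put
\begin{equation}\label{G}
G_I:=\prod_p p^{\,\sum_{i\in I}X_{pi}-\max_{i\in I}X_{pi}}.
\end{equation}
Let the variables $U_I$ be independent and uniform on $\mathbb T=\mathbb R/\mathbb Z$. The families $(W_i)$, $(X_{pi})$ and $(U_I)$ are independent of one another.
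\end{definition}

Since $\sum_p p^{-2}<\infty$, almost surely only finitely many primes $p$ have $X_{pi}>0$ for two indices $i$ in a given finite set. In particular $G_I$ is a finite integer. Define
\begin{equation}\label{limit}
\mathfrak E_{\infty,k}^*:=k!\sum_{|I|=k}G_I\sum_{q\in\mathbb Z}\delta_{(q+U_I)G_I/L^I}.
\end{equation}

Let $\|x\|$ denote the distance from $x$ to $\mathbb Z$. An irrational $\alpha$ has \emph{finite irrationality measure} if, for some $\mu$, we have $\|q\alpha\|\ge q^{-\mu}$ for all large integers $q$. This implies the weaker condition
\begin{equation}\label{dioph}
\text{for every }\varepsilon>0,\qquad \|q\alpha\|\ge\exp(-q^\varepsilon)\quad\text{for all large integers }q.
\end{equation}

\begin{theorem}\label{T:main}
Let $\theta>0$ and $k\ge1$. If $\alpha$ is irrational with finite irrationality measure, or more generally satisfies \eqref{dioph}, then $\mathfrak E_{n,k}^\alpha\to\mathfrak E_{\infty,k}^*$ weakly as $n\to\infty$.
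\end{theorem}

\begin{remark}
The case of finite irrationality measure is \cite[Theorem 1.2]{Tsou}. Condition \eqref{dioph} costs nothing extra in our proof, and it admits Liouville numbers. For example, let $\alpha$ have partial quotients $a_{j+1}=\lceil q_j^{\log q_j}\rceil$, where $q_j$ are the denominators of its convergents. Then $\|q_j\alpha\|<1/q_{j+1}$ shows that $\alpha$ is a Liouville number, while the bound $\|q\alpha\|>1/(2q_{j+1})$ for $q_j\le q<q_{j+1}$ gives \eqref{dioph}.
\end{remark}

As in \cite{Tsou}, we find the limit of the contribution of finitely many cycles and then show that the other orbits are unlikely to produce a point in a bounded window. The second step is the hard one. In \cite[Sections 7 and 8]{Tsou} it is done by sorting cycle lengths according to their prime factorizations and bounding a discrepancy in each class. That requires large deviations for the number of prime factors, a sieve, a multidimensional Weyl inequality and the Erd\H os--Tur\'an inequality. Two observations make all of this unnecessary.

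\begin{enumerate}
\item An orbit length divides the product of the lengths of the cycles involved. If the orbit has an eigenangle near $\alpha$, then $\alpha$ times this \emph{product} is near an integer. Least common multiples thus disappear from the remainder.
\item The probability of the latter event needs only a crude upper bound. If $\beta,2\beta,\dots,H\beta$ are far from integers, then the integers $a$ for which $a\beta$ is near an integer are more than $H$ apart. This can be applied to one cycle at a time.
\end{enumerate}

To expose the cycles one at a time, we order them by least element rather than by length. The resulting Markov chain is classical \cite{ABT}; Beker \cite{Beker} has recently used it to bound divisibility events step by step. Bahier \cite{Bahier} used the geometric decay of the cycle sizes in his work on the case $k=1$. The truncation to finitely many primes in Section \ref{S:arith} follows \cite{Tsou}, and the law \eqref{G} is familiar from least common multiples of independent integers \cite{BMR}. Lemma \ref{L:weyl} is a case of Weyl's theorem \cite{Weyl}, proved by van der Corput's method. Spacing arguments like (2) are standard for the sequence $(a\beta)$; see \cite[Chapter 2]{KN}. These sources are cited for credit, and we prove what we need.

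Section \ref{S:cycles} collects the facts about cycle lengths, and Section \ref{S:arith} treats the arithmetic of the first $r$ cycles. Section \ref{S:main} deduces Theorem \ref{T:main} from the remainder estimate, Theorem \ref{T:tail}, which is proved in Section \ref{S:tail}.

\section{Joint statistics of the cycle lengths}\label{S:cycles}

List the cycles of $\sigma$ in increasing order of their least elements. Let $A_i$ be the length of the $i$th cycle, with $A_i=0$ if there is none, and let $R_i=n-A_1-\dots-A_i$, so that $R_0=n$. Put $w(0)=1$ and
\[
w(m)=\frac{\theta(\theta+1)\cdots(\theta+m-1)}{m!}\sim\frac{m^{\theta-1}}{\Gamma(\theta)}\qquad(m\to\infty).
\]
The weights $\theta^K$ of the permutations of $m$ points add up to $m!\,w(m)$. Among $R$ points there are $(R-1)!/(R-a)!$ cycles of length $a$ through a given point, and once such a cycle is removed, what is left is again an Ewens permutation. Hence, when $R=R_{i-1}\ge1$,
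\begin{equation}\label{step}
\PP\{A_i=a\mid A_1,\dots,A_{i-1}\}=\frac{\theta}{R}\,\frac{w(R-a)}{w(R)},\qquad a\in[R].
\end{equation}
This is the only property of the Ewens measure that we use. Its first consequence is uniform in $n$. Set $\tau=\min(\theta,1)$.

\begin{lemma}\label{L:step}
There are constants $C>0$ and $\lambda\in(0,1)$, depending only on $\theta$, such that:
\begin{enumerate}
\item[(a)] given $A_1,\dots,A_{i-1}$ with $R=R_{i-1}\ge1$, the conditional probability that $A_i$ lies in a set $S\subset[R]$ is at most $C(|S|/R)^\tau$;
\item[(b)] $\EE R_i\le\lambda^i n$ for all $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w(m)$ is within constant factors of $(m+1)^{\theta-1}$, the right side of \eqref{step} is at most a constant times
\[
\frac1R\Big(\frac{R-a+1}{R}\Big)^{\theta-1}\le R^{-\tau}(R-a+1)^{\tau-1}.
\]
The sum of the last expression over $a\in S$ is at most $R^{-\tau}\sum_{j\le|S|}j^{\tau-1}\le\tau^{-1}(|S|/R)^\tau$. This proves (a). Now choose $\varepsilon\in(0,1)$ with $C\varepsilon^\tau\le1/2$. By (a), $A_i\ge\varepsilon R_{i-1}$ with conditional probability at least $1/2$. Thus (b) holds with $\lambda=1-\varepsilon/2$.
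\end{proof}

The second consequence concerns a fixed number $r$ of cycles. Write $A=(A_1,\dots,A_r)$ and $V=(V_1,\dots,V_r)$.

\begin{lemma}\label{L:local}
For fixed $r$, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] $A/n\dto V$. In particular, $\PP\{A_r=0\}\to0$.
\item[(b)] For each $v\in\mathbb Z^r$, the total variation distance between the laws of $A+v$ and $A$ tends to $0$.
\item[(c)] $\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}\PP\{\gcd(A_i,A_j)>m\text{ for some }i<j\le r\}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the probability density $\varphi_n(x)=n^r\,\PP\{A=\lceil nx\rceil\}$ on $\mathbb R^r$, with the ceiling taken coordinatewise. Put $y_i=1-x_1-\dots-x_i$ and $y_0=1$. If all $x_i>0$ and $y_r>0$, then \eqref{step} gives
\[
\varphi_n(x)\longrightarrow\varphi(x):=\prod_{i=1}^r\frac{\theta}{y_{i-1}}\Big(\frac{y_i}{y_{i-1}}\Big)^{\theta-1}.
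\]
Extended by zero, $\varphi$ is the density of $V$. Therefore $\|\varphi_n-\varphi\|_1=2\int(\varphi-\varphi_n)_+\to0$ by dominated convergence, and (a) follows. Part (b) holds because
\[
\|\varphi_n(\cdot-v/n)-\varphi_n\|_1\le2\|\varphi_n-\varphi\|_1+\|\varphi(\cdot-v/n)-\varphi\|_1\to0.
\]
For (c), the set $D$ of $x\in(0,1]^r$ such that two coordinates of $\lceil nx\rceil$ have a common divisor $d>m$ has volume at most $r^2\sum_{d>m}d^{-2}\le r^2/m$. The probability in (c) is at most $\int_D\varphi+\|\varphi_n-\varphi\|_1$. As $\varphi$ is integrable, $\int_D\varphi\to0$ uniformly in $n$ when $m\to\infty$.
\end{proof}

\section{Common factors and equidistribution}\label{S:arith}

In this section $r\ge k$ is fixed and $\alpha$ is any irrational number. We write $e(x)=e^{2\pi ix}$.

\begin{lemma}\label{L:weyl}
Let $F\colon\mathbb R^r\to\mathbb C$ be bounded and uniformly continuous. Let $\chi\colon\mathbb Z^r\to\mathbb C$ have period $Q$ in each variable, and let $\langle\chi\rangle$ be its average over $[Q]^r$. Then:
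\begin{enumerate}
\item[(a)] $\EE[F(A/n)\chi(A)]\to\langle\chi\rangle\,\EE F(V)$;
\item[(b)] $\EE[F(A/n)\chi(A)e(\alpha P(A))]\to0$ for every nonconstant $P\in\mathbb Q[x_1,\dots,x_r]$ of degree at most one in each variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in\mathbb Z^r$. By Lemma \ref{L:local}(b) and uniform continuity, replacing $A$ by $A+v$ in the factors other than $F(A/n)$ changes either expectation by $o(1)$. Averaging over $v\in[Q]^r$ and using Lemma \ref{L:local}(a) proves (a).

For (b), we induct on the total degree $d$ of $P$. Choose a variable $x_j$ that occurs in a term of degree $d$. Then $P'=\partial P/\partial x_j$ is nonzero of degree $d-1$. Adding $hQ$ to $x_j$ leaves $\chi$ unchanged and adds $hQP'$ to $P$. Averaging over $h\in[H]$, for fixed $H$, we see that the expectation in (b) equals
\[
\EE\big[F(A/n)\chi(A)e(\alpha P(A))\,S_H\big]+o(1),\qquad S_H=\frac1H\sum_{h=1}^He\big(hQ\alpha P'(A)\big).
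\]
By the Cauchy--Schwarz inequality, it suffices to show that $\lim_{H}\limsup_n\EE|S_H|^2=0$. If $d=1$, then $Q\alpha P'$ is an irrational constant, and summing the geometric series gives $S_H=O(1/H)$. If $d>1$, expand the square. For $h\ne h'$ the term $\EE\,e(\alpha(h-h')QP'(A))$ tends to $0$ by the induction hypothesis with $F=\chi=1$. Hence $\EE|S_H|^2\to1/H$.
\end{proof}

For the rest of the section, $I$ runs over the $k$-element subsets of $[r]$. For $a\in\mathbb N^r$, put
\[
\ell_I(a)=\lcm(a_i:i\in I),\qquad g_I(a)=a^I/\ell_I(a).
\]
On the event $A_r=0$, whose probability tends to $0$, we set $\ell_I(A)=g_I(A)=1$.

\begin{proposition}\label{P:joint}
With the last group of coordinates taken in $\mathbb T$,
\[
\big(A/n,\ (g_I(A))_I,\ (-\alpha\ell_I(A))_I\big)\dto\big(V,\ (G_I)_I,\ (U_I)_I\big).
\]
\end{proposition}

\begin{proof}
Fix a continuous $F$ of compact support, positive integers $\gamma_I$ and integers $h_I$. By the Stone--Weierstrass theorem, it is enough to show that
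\begin{equation}\label{test}
\EE\Big[F(A/n)\,\mathbf 1\{g_I(A)=\gamma_I\text{ for all }I\}\,e\Big(-\alpha\sum_Ih_I\ell_I(A)\Big)\Big]
\end{equation}
tends to $\EE F(V)\,\PP\{G_I=\gamma_I\text{ for all }I\}$ if every $h_I$ is zero, and to $0$ otherwise. If $A_r>0$ and the indicator is $1$, the exponential equals $e(\alpha P(A))$, where
\[
P(x)=-\sum_Ih_Ix^I/\gamma_I.
\]
The monomials $x^I$ are distinct, so $P$ is nonconstant unless every $h_I$ is zero.

It remains to approximate the indicator by a periodic function. Let $Q=m!$, and for $a\in\mathbb Z^r$ let $a^*=(\gcd(a_i,Q))_{i\le r}$. Define
\[
\chi_m(a)=\mathbf 1\{g_I(a^*)=\gamma_I\text{ for all }I\},
\]
which has period $Q$. Let $v_p$ denote the exponent of the prime $p$. For $a\in\mathbb N^r$, the exponent $v_p(g_I(a))$ is the sum of the numbers $v_p(a_i)$, $i\in I$, with one largest term left out. If $\gcd(a_i,a_j)\le m$ for all $i<j$, then these gcds divide $Q$, so every term that is kept is at most $v_p(Q)$. In that case $g_I(a)=g_I(a^*)$. By Lemma \ref{L:local}(a) and (c), the expectation \eqref{test} therefore differs from
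\[
\EE[F(A/n)\chi_m(A)e(\alpha P(A))]
\]
by an amount that vanishes as $n\to\infty$ and then $m\to\infty$. By Lemma \ref{L:weyl}, as $n\to\infty$ this last expectation tends to $\langle\chi_m\rangle\,\EE F(V)$ if every $h_I$ is zero, and to $0$ otherwise.

Finally, if $a$ is uniform on $[Q]^r$, the Chinese remainder theorem shows that the array $(v_p(a_i^*))_{p,i}$ has the law of $(\min(X_{pi},v_p(Q)))_{p,i}$. Almost surely, this truncation of the $X_{pi}$ does not change \eqref{G} once $m$ is large. Hence $\langle\chi_m\rangle\to\PP\{G_I=\gamma_I\text{ for all }I\}$.
\end{proof}

\section{Convergence of the eigenvalue process for $\rho_{n,k}$}\label{S:main}

We now prove the main theorem, assuming Theorem \ref{T:tail} of the next section. For $t>0$ and $u\in\mathbb T$, write $\Pi(t,u)=\sum_{q\in\mathbb Z}\delta_{(q+u)/t}$. An orbit of length $\ell$ contributes $\Pi(\ell/n^k,-\alpha\ell)$ to \eqref{process}.

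\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f$ be continuous with support in $[-T,T]$, where $T>0$.

\emph{The limit.} The joint law of $(G_I,U_I)_{|I|=k}$ is invariant under permutations of $\mathbb N$, and this family is independent of $(V_i)$. We may therefore replace $(L_i)$ by $(V_i)$ in \eqref{limit} and take
\[
\mathfrak E_{\infty,k}^*=k!\sum_{|I|=k}G_I\,\Pi(V^I/G_I,U_I).
\]
Integrating first over the $U_I$ gives
\[
\EE\,\mathfrak E_{\infty,k}^*([-T,T])=2T\,k!\,\EE\sum_{|I|=k}V^I\le2T\,\EE\Big(\sum_iV_i\Big)^k\le2T.
\]
Thus $\mathfrak E_{\infty,k}^*$ is locally finite. If $\xi_{\infty,k}^r$ denotes the sum of its terms with $I\subset[r]$, then
\begin{equation}\label{limr}
\int f\,d\xi_{\infty,k}^r\to\int f\,d\mathfrak E_{\infty,k}^*\quad\text{almost surely as }r\to\infty.
\end{equation}

\emph{The first $r$ cycles.} The orbit length of a tuple is the least common multiple of the lengths of the cycles of $\sigma$ that it meets. For $r\ge k$, write $\mathfrak E_{n,k}^\alpha=\xi_{n,k}^r+\eta_{n,k}^r$, where $\xi_{n,k}^r$ comes from the tuples that meet $k$ different cycles, all among the first $r$. Suppose $A_r>0$. For each $k$-element set $I\subset[r]$, there are $k!A^I$ tuples that meet exactly the cycles indexed by $I$. They form $k!g_I(A)$ orbits of length $\ell_I(A)=A^I/g_I(A)$. Hence
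\[
\xi_{n,k}^r=k!\sum_{I\subset[r],\,|I|=k}g_I(A)\,\Pi\Big(\frac{(A/n)^I}{g_I(A)},\,-\alpha\ell_I(A)\Big).
\]
The function $(t,u)\mapsto\int f\,d\Pi(t,u)$ is continuous on $(0,\infty)\times\mathbb T$. Proposition \ref{P:joint} and the continuous mapping theorem give
\begin{equation}\label{limn}
\int f\,d\xi_{n,k}^r\dto\int f\,d\xi_{\infty,k}^r\quad\text{as }n\to\infty.
\end{equation}

\emph{The remainder.} Suppose that an orbit counted in $\eta_{n,k}^r$ produces a point in $[-T,T]$. Let $\ell$ be its length, and let $I$ index the cycles that its tuples meet. Then $1\le|I|\le k$, and either $|I|<k$ or $\max I>r$. For some integer $q$ we have $|\alpha-q/\ell|\le T/n^k$. Multiplying by $A^I$, which is a multiple of $\ell$, shows that the event
\begin{equation}\label{BI}
B_I:=\big\{A^I>0,\ \|\alpha A^I\|\le TA^I/n^k\big\}
\end{equation}
occurs. Consequently
\[
\PP\{\eta_{n,k}^r([-T,T])>0\}\le\sum_{I\subset[r],\ 1\le|I|<k}\PP(B_I)+\sum_{|I|\le k,\ \max I>r}\PP(B_I).
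\]
By Theorem \ref{T:tail}, the first sum tends to $0$ as $n\to\infty$, and the second is $O(1/r)$ uniformly in $n$. Together with \eqref{limn}, this shows that for bounded continuous $\Psi$,
\[
\limsup_{n\to\infty}\Big|\EE\,\Psi\Big(\int f\,d\mathfrak E_{n,k}^\alpha\Big)-\EE\,\Psi\Big(\int f\,d\xi_{\infty,k}^r\Big)\Big|=O(1/r).
\]
Letting $r\to\infty$ and using \eqref{limr} finishes the proof.
\end{proof}

\section{Bound on the remaining orbits}\label{S:tail}

It remains to estimate the probabilities of the events \eqref{BI}.

\begin{theorem}\label{T:tail}
Let $\alpha$ be an irrational number satisfying \eqref{dioph}, and fix $T>0$.
\begin{enumerate}
\item[(a)] If $1\le|I|<k$, then $\PP(B_I)\to0$ as $n\to\infty$.
\item[(b)] Uniformly in $n$, we have $\displaystyle\sum_{|I|\le k,\ \max I>r}\PP(B_I)=O(1/r)$.
\end{enumerate}
\end{theorem}

For $\delta>0$, let
\[
\Phi(\delta)=\min\{q\ge1:\|q\alpha\|\le\delta\}.
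\]
This is finite and nonincreasing in $\delta$. It tends to infinity as $\delta\to0$ because $\alpha$ is irrational. The following pigeonhole lemma needs no further assumption on $\alpha$. The multiplier $m$ is there for the induction, and $C$ and $\tau$ are as in Lemma \ref{L:step}.

\begin{lemma}\label{L:pigeon}
Put $C_s=1+sC$ and $c_s=(\tau/3)^s$. For all integers $n,m\ge1$, all $\delta>0$ and every set $I\subset\mathbb N$ with $s\ge0$ elements,
\[
\PP\{A^I>0,\ \|m\alpha A^I\|\le\delta\}\le C_s\,m\,\Phi(2^s\delta)^{-c_s}.
\]
\end{lemma}

\begin{proof}
We induct on $s$. For $s=0$, the bound holds because $\|m\alpha\|\le\delta$ implies $m\ge\Phi(\delta)$.

Let $s\ge1$, and set
\[
i=\max I,\qquad J=I\setminus\{i\},\qquad H=\Phi(2^s\delta)^{c_{s-1}/3}\ge1.
\]
Condition on $A_1,\dots,A_{i-1}$. This determines $\beta=m\alpha A^J$ and $R=R_{i-1}$. The event in the lemma occurs only if $A^J>0$, $R\ge1$, and $A_i$ lies in
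\[
S=\{a\in[R]:\|a\beta\|\le\delta\}.
\]
Suppose that $\|h\beta\|>2\delta$ for every positive integer $h\le H$. Then any two elements of $S\cup\{0\}$ differ by more than $H$, so $|S|\le R/H$. By Lemma \ref{L:step}(a), the conditional probability that $A_i\in S$ is then at most $CH^{-\tau}$. Applying a union bound over $h$ to the opposite case, and then the induction hypothesis, we get
\begin{align*}
\PP\{A^I>0,\ \|m\alpha A^I\|\le\delta\}
&\le CH^{-\tau}+\sum_{1\le h\le H}\PP\{A^J>0,\ \|hm\alpha A^J\|\le2\delta\}\\
&\le CH^{-\tau}+C_{s-1}\,m\,H^2\,\Phi(2^s\delta)^{-c_{s-1}}\\
&=CH^{-\tau}+C_{s-1}\,m\,H^{-1}\le C_s\,m\,H^{-\tau}.
\end{align*}
Since $H^{-\tau}=\Phi(2^s\delta)^{-c_s}$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}]
Apply \eqref{dioph} with $\varepsilon=c_k/(k+1)$. For small $\delta$, the integer $q=\Phi(\delta)$ is large, so $\exp(-q^\varepsilon)\le\|q\alpha\|\le\delta$. This says that $\Phi(\delta)^{c_k}\ge(\log(1/\delta))^{k+1}$. Lemma \ref{L:pigeon} with $m=1$ now gives, as $\delta\to0$,
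\begin{equation}\label{small}
\PP\{A^I>0,\ \|\alpha A^I\|\le\delta\}\le C_k\,\Phi(2^k\delta)^{-c_k}=O\big((\log(1/\delta))^{-k-1}\big),
\end{equation}
uniformly in $n$ and in sets $I$ with $|I|\le k$.

If $|I|<k$, then $A^I/n^k\le1/n$, so (a) follows from \eqref{small} with $\delta=T/n$.

For (b), let $|I|\le k$ and $i=\max I$. Then $A^I/n^k\le A_i/n\le R_{i-1}/n$. By Lemma \ref{L:step}(b) and Markov's inequality, $R_{i-1}/n$ exceeds $\lambda^{i/2}$ with probability at most $\lambda^{i/2-1}$. Hence, by \eqref{small},
\[
\PP(B_I)\le\lambda^{i/2-1}+\PP\{A^I>0,\ \|\alpha A^I\|\le T\lambda^{i/2}\}=O(i^{-k-1}),
\]
uniformly in $n$ and $I$. At most $i^{k-1}$ sets with $|I|\le k$ have largest element $i$. The sum in (b) is therefore $O(\sum_{i>r}i^{-2})=O(1/r)$.
\end{proof}

\end{document}
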